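\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{{\rm HS}}

\title{Eigenvalues of random graphs with infinite mean weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider inhomogeneous random graphs on $n$ nodes whose weights have tail index $\alpha\in(0,1)$, and hence infinite mean. Examples are the multi-scale model of network renormalization and the Norros--Reittu, Chung--Lu and generalized random graphs. For the multi-scale model, Catanzaro, Hazra and Garlaschelli predicted that the leading adjacency eigenvalues have order $\sqrt n$, alternate in sign, and are given by values of the Gamma function. They left the bulk of the spectrum open.

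We prove their formula, to first order, for the $k$th eigenvalue when $k\to\infty$, and we prove the alternation up to an error $n^{1/3}$. For fixed $k$ the formula needs a random correction, which we identify. In particular, the largest eigenvalue divided by $\sqrt n$ has a non-degenerate limit law with an atom at the predicted value. In the bulk we find two power laws with explicit constants, which meet at $k=\sqrt n$, and we show that the rank has order $n^{1/(2-\alpha)}$.
\end{abstract}

\noindent\textit{AMS} 2020 \textit{Subject classifications: Primary 05C80, 60B20, Secondary 60G70.}

\section{Introduction}

Many properties of a network, such as the threshold of an epidemic or the centrality of its nodes, are governed by the largest eigenvalues of its adjacency matrix. Degrees in real networks often follow a power law, so these eigenvalues have been studied intensively for power law random graphs.

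For weights with a finite mean, two mechanisms are known to produce large eigenvalues. A node of degree $d$ contributes a pair close to $\pm\sqrt d$, and the expected adjacency matrix contributes a few more \cite{CLV,MP}. When the mean is infinite, neither mechanism can be treated on its own. The largest nodes share a positive fraction of their neighbours, the expected matrix has an unbounded number of comparable eigenvalues, and the fluctuations have a norm of the same order as the expectation.

This paper determines the spectrum in the infinite mean case. Section \ref{s-model} defines the model and Section \ref{s-res} contains the theorems. We explain them informally in Section \ref{s-heur} and compare them with the literature in Section \ref{s-rel}.

\subsection{The model}\label{s-model}

Fix $\alpha\in(0,1)$, and let $W$ be a positive random variable with
\begin{equation}\label{tail}
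\prob(W>w)=(1+o(1))\,w^{-\alpha},\qquad w\to\infty .
\end{equation}
Let $W_1\ge\dots\ge W_n$ be an ordered sample of $n$ independent copies of $W$. Given the weights, distinct nodes $i,j$ are joined independently with probability
\[
p_{ij}=f(\eps_nW_iW_j),\qquad\text{where } f(t)=1-e^{-t},\quad f(t)=\frac t{1+t}\quad\text{or}\quad f(t)=\min(t,1).
\]
We allow $\eps_n=n^{-1/\alpha}$ and $\eps_n=1/\sum_iW_i$. The first choice, with $f(t)=1-e^{-t}$, is the \emph{multi-scale model} \cite{AGHL,GLG}. The second gives, for the three functions in turn, the Norros--Reittu graph, the generalized random graph and the Chung--Lu graph.

The adjacency matrix is $A$. For a symmetric matrix $S$ we write $\lambda_k(S)$ for its $k$th largest and $\lambda_{-k}(S)$ for its $k$th smallest eigenvalue.

We construct the weights for all $n$ on one probability space. Let $\xi_1<\xi_2<\cdots$ be a Poisson process of rate one on $(0,\infty)$. Let $\nu$ be the law of $W^{-\alpha}$, with quantile function $F^{-1}$, and put $W_i^{-\alpha}=F^{-1}(\xi_i/\xi_{n+1})$. This gives the correct law for each $n$. Then $\zeta_n=\eps_n^{-\alpha}/n$ converges almost surely to
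\[
\zeta=1\qquad\text{or}\qquad\zeta=\Big(\sum_i\xi_i^{-1/\alpha}\Big)^\alpha
\]
for the two choices of $\eps_n$.

\emph{All limits in $n$ below hold in probability with respect to the edges, for almost every $(\xi_i)$.} They therefore also give unconditional convergence in distribution. Expectations are over the edges only. The deterministic weights $W_i=(n/i)^{1/\alpha}$ are covered as well, with $\xi_i=i$ and $\nu$ uniform on $(0,1)$.

\subsection{Main results}\label{s-res}

Define
\[
\kappa(s)=f\big((\zeta s)^{-1/\alpha}\big),\qquad
\varphi(\omega)=\Big|\int_0^\infty\kappa(s)s^{-1/2+\mathrm i\omega}\,ds\Big|,\qquad\lambda_*=\varphi(0).
\]
With $z=\frac12+\mathrm i\omega$, the three choices of $f$ give
\[
\sqrt\zeta\,\varphi(\omega)=\alpha|\Gamma(-\alpha z)|,\qquad\frac{\pi\alpha}{|\sin\pi\alpha z|},\qquad\frac1{|z(1-\alpha z)|}.
\]
In each case $\varphi$ decreases strictly to $0$ on $[0,\infty)$. Next, put
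\[
v(x)=\int\kappa(xy)(1-\kappa(xy))\,\nu(dy),\qquad
G_{ij}=\int\kappa(\xi_iy)\kappa(\xi_jy)\,\nu(dy)+v(\xi_i)\mathbf 1\{i=j\},
\]
and $G_K=(G_{ij})_{i,j\le K}$. By interlacing, $\lambda_k(G_K)$ is non-decreasing in $K$. Let
\[
\Lambda_k=\max\Big\{\lambda_*,\ \lim_{K\to\infty}\lambda_k(G_K)^{1/2}\Big\},\qquad b=\sup_iv(\xi_i)^{1/2}\le\tfrac12 .
\]

\begin{theorem}\label{t-ext}
For each fixed $k$ we have $\Lambda_k<\infty$, and
\[
\frac{\lambda_{\pm k}(A)}{\sqrt n}\to\pm\Lambda_k,\qquad\frac{\|A-\expec A\|}{\sqrt n}\to b .
\]
\end{theorem}

The next theorem decides when $\Lambda_1=\lambda_*$ in the setting of \cite{CHG}.

\begin{theorem}\label{t-msm}
Consider the multi-scale model, for which $\lambda_*=2\Gamma(1-\alpha/2)$.
\begin{enumerate}
\item[{\rm(i)}] Let $\prob(W>w)=w^{-\alpha}$ for $w\ge1$. Almost surely, $\Lambda_k=\lambda_*$ for all but finitely many $k$. The law of $\Lambda_1$ has an atom at $\lambda_*$ and has unbounded support.
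\item[{\rm(ii)}] If $W_i=(n/i)^{1/\alpha}$, then $\Lambda_k=\lambda_*$ for all $k$.
\end{enumerate}
\end{theorem}

To describe the other eigenvalues of order $\sqrt n$, we read the spectrum alternately from its two ends:
\[
s_{2k-1}(S)=\lambda_k(S),\qquad s_{2k}(S)=-\lambda_{-k}(S).
\]
The eigenvalues, ordered by modulus, alternate in sign when $s_1\ge s_2\ge\cdots$.

\begin{theorem}\label{t-spiral}
\begin{enumerate}
\item[{\rm(i)}] If $k=k_n\to\infty$ and $k\le n/2$, then
\[
\frac{\lambda_{\pm k}(A)}{\sqrt n}\mp\varphi\Big(\frac{2\pi k}{\log n}\Big)\to0 .
\]
\item[{\rm(ii)}] Fix $\eta>0$. With probability tending to one, $s_m(A)\ge s_{m+1}(A)-n^{1/3}$ for every $m<n$ with $s_{m+1}(A)\ge(b+\eta)\sqrt n$.
\end{enumerate}
\end{theorem}

The error in (ii) should be compared with the mean spacing in (i), which has order $\sqrt n/\log n$.

Our last theorem treats the bulk. Write $a_n\ll b_n$ if $a_n/b_n\to0$, let $C_\gamma=\pi\gamma/\sin(\pi\gamma)$, and put
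\[
c_1=\int_0^\infty\kappa(s)(1-\kappa(s))\,ds,\qquad
c_2=\zeta^{-1/(2\alpha)}\,C_\alpha^{1/\alpha}\,\big(2C_{\alpha/(2-\alpha)}\big)^{1/2-1/\alpha}.
\]
In the multi-scale model, $c_1=(2^\alpha-1)\Gamma(1-\alpha)$.

\begin{theorem}\label{t-bulk}
\begin{enumerate}
\item[{\rm(i)}] If $(\log n)^2\ll k\ll\sqrt n$, then $\lambda_{\pm k}(A)/\sqrt{n/k}\to\pm\sqrt{c_1}$.
\item[{\rm(ii)}] If $\sqrt n\ll k\ll n^{1/(2-\alpha)}$, then $\lambda_{\pm k}(A)/\big(n^{1/(2\alpha)}k^{1/2-1/\alpha}\big)\to\pm c_2$.
\item[{\rm(iii)}] The sequence $n^{-1/(2-\alpha)}\operatorname{rank}A$ is tight in $(0,\infty)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{Heuristics}\label{s-heur}

For $1\ll i,j\ll n$ we have $p_{ij}\approx\kappa(ij/n)$. In the coordinate $\log i$, the matrix $\expec A/\sqrt n$ is then a convolution followed by the reflection of $[0,\log n]$. The symbol of the convolution has modulus $\varphi$, and the reflection produces both signs. This explains Theorem \ref{t-spiral}(i).

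The approximation fails for the giant nodes $i=O(1)$, whose degrees are proportional to $n$. The matrix $G$ counts their common neighbours. Its eigenvalues above $\lambda_*^2$ give the outliers in Theorem \ref{t-ext}.

Row $i$ of $A-\expec A$ has squared length about $c_1n/i$, and the first $o(\sqrt n)$ rows are nearly orthogonal. Thus the fluctuations have only a bounded number of eigenvalues above any level $t\sqrt n$, and they dominate at lower levels. Nodes with $i\gg\sqrt n$ span a sparse graph with a product variance profile, which gives the second power law. The mean degree within that graph is of order one when $i$ reaches $n^{1/(2-\alpha)}$.

\subsection{Related work}\label{s-rel}

The closest work is by Catanzaro, Hazra and Garlaschelli \cite{CHG}. They replace the eigenvalue equation of $\expec A$ by an integral equation, solve it with complex powers, and compare the result with simulations. The constant $\lambda_*$, the function $\alpha|\Gamma(-\alpha z)|$, the frequency spacing $\pi/\log n$ and the alternation of signs are all due to them. Theorem \ref{t-spiral} proves these predictions for $A$ itself, with the accuracy stated there. By Theorem \ref{t-msm}, their value for the largest eigenvalue is correct for deterministic weights. For independent weights it is correct only with a probability strictly between $0$ and $1$.

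They also give the estimate $\sqrt n/2$ for $\|A-\expec A\|$, and ask for its dependence on $\alpha$ and for a description of the bulk. Theorems \ref{t-ext} and \ref{t-bulk} address these questions. It is suggested in \cite{CHG} that the bulk absorbs the structural eigenvalues below $\|A-\expec A\|$. Theorem \ref{t-spiral}(i) shows that their first order formula persists below that level.

For finite mean power laws, large eigenvalues were studied in \cite{CLV,MP} and recently in \cite{BK}. For other inhomogeneous graphs see \cite{BBK,CCH}, and for the limiting spectral distribution see \cite{CHHS}. Rigorous work on infinite mean weights includes \cite{AGHL} on degrees and \cite{AAHM} on connectivity. To our knowledge, no limit theorem for the extreme eigenvalues was known in this setting.

Several of our tools are classical. Finitely many giant nodes, described by extreme value theory, were used in \cite{HHZ} to study distances when degrees have infinite mean. We separate these nodes from the others by the IMS localization formula for Schr\"odinger operators. The trace computation in Lemma \ref{l-mid} follows the method of Kac \cite{Kac}. The alternation rests on the Gantmacher--Krein theory of total positivity \cite{Ando} and on the Birman--Schwinger principle.

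\subsection{Organization of the paper}

Sections \ref{s-ext}--\ref{s-bulk} prove the four theorems in order. They share two technical lemmas, which are stated in Section \ref{s-ext} and proved in the appendix. Section \ref{s-con} lists what remains open.

\section{Proof of Theorem \ref{t-ext}}\label{s-ext}

We first fix notation. Put $\ell=\log n$. Constants $c,C$ may depend on the model and on $(\xi_i)$. Let $x_i=(\zeta_n/\zeta)^{1/2}\,nW_i^{-\alpha}$, so that
\[
p_{ij}=\kappa(x_ix_j/n).
\]
By (\ref{tail}), $F^{-1}(u)/u\to1$ as $u\downarrow0$, and so $F^{-1}(u)\ge cu$ on $(0,1)$. Since $\xi_i/i\to1$, we obtain
\begin{gather}
x_i\ge ci,\qquad x_i\to\xi_i\ \text{ for fixed }i,\qquad\frac1n\sum_j\delta_{x_j/n}\to\nu\ \text{ weakly},\label{w1}\\
\lim_{M\to\infty}\limsup_{n\to\infty}\max_{M\le i\le n/M}|x_i/i-1|=0.\label{w2}
\end{gather}
The same bounds for $nW_i^{-\alpha}$ give $\zeta_n\to\zeta$ by dominated convergence. The function $\kappa$ is non-increasing and, as $f$ is concave,
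\begin{equation}\label{kap}
\kappa(s)\le\min(1,Cs^{-1/\alpha}),\qquad e^{-|\theta|/\alpha}\kappa(s)\le\kappa(se^\theta)\le e^{|\theta|/\alpha}\kappa(s).
\end{equation}

Define
\[
X=A/\sqrt n,\qquad H=X-\expec X,\qquad P=\big(\kappa(x_ix_j/n)/\sqrt n\big)_{i,j\le n}.
\]
The matrix $P$ includes its diagonal, so $\|X-P-H\|\le n^{-1/2}$. Let $\sigma_{ij}^2=\expec H_{ij}^2$, $v_i=\sum_j\sigma_{ij}^2$ and $D=\operatorname{diag}(v_i)$.

We write $S_I$ for a principal submatrix, $S\circ\rho$ for the entrywise product, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $\Pi_K$ for the projection on the first $K$ coordinates. For $t>0$, the number of eigenvalues of $\pm S$ exceeding $t$ is $\cN_\pm(S,t)$. We often use the Schur test: if $S$ is symmetric with non-negative entries and $Sh\le\lambda h$ for a positive vector $h$, then $\|S\|\le\lambda$.

\begin{lemma}\label{l-mom}
\begin{enumerate}
\item[{\rm(a)}] We have $v_i\le C/i$. Moreover, $v_i\to v(\xi_i)$ for fixed $i$, and $iv_i\to c_1$ if $1\ll i\ll n$. For $a,a'\ge1$,
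\begin{equation}\label{edges}
\sum_{i>a,\ j>a'}p_{ij}\le Cn^{1/\alpha}(aa')^{1-1/\alpha}.
\end{equation}
\item[{\rm(b)}] We have $\|P\|\le C$. For $\delta\in[1/n,1]$ there is a symmetric matrix $P'$, depending only on the weights, with rank at most $C\ell/\delta$ and $\|P-P'\|\le C\delta$.
\item[{\rm(c)}] For a deterministic symmetric matrix $\rho$ with entries in $[0,1]$,
\[
\expec\tr(H\circ\rho)^4\le2\sum_i\Big(\sum_j\sigma_{ij}^2\rho_{ij}^2\Big)^2+C\ell/n.
\]
In particular, $\expec\tr H_I^4\le C/M+C\ell/n$ if $\min I\ge M$.
\item[{\rm(d)}] For deterministic matrices $Q,Q'$ with $n$ rows,
\begin{gather*}
\expec\|Q^THQ'\|_\HS^2\le n^{-1}\|Q\|_\HS^2\|Q'\|_\HS^2,\qquad
\expec\|(H^2-D)Q\|_\HS^2\le C\ell n^{-1}\|Q\|_\HS^2,\\
\expec\|\Pi_K(H^2-D)\Pi_K\|_\HS^2\le C(K+\ell)/n .
\end{gather*}
\end{enumerate}
\end{lemma}

The second lemma concerns the nodes in $I_M=\{i:M\le i\le n/M\}$, for an integer $M$. Let $g(u)=e^{u/2}\kappa(e^u)$, and let $T_a$ be the operator on $L^2(\mathbb R)$ with kernel $g(u+w)\mathbf 1\{|u|,|w|\le a\}$.

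\begin{lemma}\label{l-mid}
\begin{enumerate}
\item[{\rm(a)}] There is an isometry $\iota:\mathbb R^{I_M}\to L^2(\mathbb R)$ such that, for every $\eta>0$,
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\prob\big(\|\iota X_{I_M}\iota^*-T_{\ell/2-\log M}\|>\eta\big)=0.
\]
\item[{\rm(b)}] We have $\|T_a\|\le\lambda_*$. For $0<t<\lambda_*$, $\cN_\pm(T_a,t)/(2a)\to\varphi^{-1}(t)/(2\pi)$ as $a\to\infty$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof of Theorem \ref{t-ext}.}
We treat $\lambda_k(X)$; the same steps apply to $-X$.

\smallskip
\emph{The giant nodes.} Fix $K\ge k$ and $K'$, and let $E=\{i\le K\}\cup\{j>n/K'\}$. The first diagonal block of $X_E$ has norm at most $K/\sqrt n$. By (\ref{edges}), the second has expected squared Hilbert--Schmidt norm $O(n^{1-1/\alpha})$. Hence $\lambda_k(X_E)=\lambda_k(BB^T)^{1/2}+o(1)$, where $B$ is the off-diagonal block with $K$ rows.

The Gram matrix of the first $K$ full rows of $X$ has entries $n^{-1}\sum_jA_{ij}A_{i'j}$. These have variance $O(1/n)$, and their means tend to $G_{ii'}$ by (\ref{w1}) and (\ref{kap}). This Gram matrix exceeds $BB^T$ by a positive semidefinite matrix with entries at most $1/K'$. Therefore
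\begin{equation}\label{ends}
\lambda_k(G_K)-K/K'-o(1)\le\lambda_k(BB^T)\le\lambda_k(G_K)+o(1).
\end{equation}

\smallskip
\emph{The lower bound.} By interlacing, $\lambda_k(X)$ is at least $\lambda_k(X_E)$ and at least $\lambda_k(X_{I_M})$. So (\ref{ends}) and Lemma \ref{l-mid} give $\prob(\lambda_k(X)>t)\to1$ for every $t<\Lambda_k$. By Lemma \ref{l-mom}(b,c), $\|X\|$ is tight. Hence $\Lambda_k<\infty$.

\smallskip
\emph{The upper bound.} Let $d_i=\min(\log i,\ell-\log i)$. Let $\vartheta_i$ equal $0$ if $d_i\le\log M$, equal $\pi/2$ if $d_i\ge2\log M$, and be linear in $d_i$ in between. With $\chi_1=\operatorname{diag}(\cos\vartheta_i)$ and $\chi_2=\operatorname{diag}(\sin\vartheta_i)$,
\begin{equation}\label{ims}
X=\chi_1X\chi_1+\chi_2X\chi_2+X\circ\rho,\qquad\rho_{ij}=1-\cos(\vartheta_i-\vartheta_j).
\end{equation}
The function $u\mapsto\min(u,\ell-u)$ is $1$-Lipschitz and symmetric about $\ell/2$. Thus $|d_i-d_j|\le|\log(ij/n)|$, and
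\[
\rho_{ij}\le C\log^2(ij/n)/\log^2M.
\]
Both $\kappa(c^2s)s^{-1/2}\log^2s$ and $\kappa(c^2s)\log^4s$ have non-increasing integrable majorants on $(0,\infty)$. Comparing sums with integrals gives
\[
\sum_jP_{ij}\rho_{ij}j^{-1/2}\le\frac{Ci^{-1/2}}{\log^2M},\qquad\sum_j\sigma_{ij}^2\rho_{ij}^2\le\frac C{i\log^4M}.
\]
The first bound controls $P\circ\rho$ by the Schur test. The second controls $H\circ\rho$ by Lemma \ref{l-mom}(c).

Fix $\eta>0$, take $M$ large, and put $K=K'=M^2$. For large $n$, with probability at least $1-\eta$,
\[
\|X\circ\rho\|\le\eta,\qquad\|X_{I_M}\|\le\lambda_*+\eta,\qquad\lambda_k(X_E)\le\Lambda_k+\eta.
\]
The matrix $\chi_1$ is supported on $E$, and $\chi_2$ on $I_M$. Let $h$ be a unit vector such that $\chi_1h$ is orthogonal to the top $k-1$ eigenvectors of $X_E$. By (\ref{ims}),
\[
\langle h,Xh\rangle\le(\Lambda_k+\eta)\big(\|\chi_1h\|^2+\|\chi_2h\|^2\big)+\eta=\Lambda_k+2\eta .
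\]
We imposed $k-1$ linear conditions on $h$, so $\lambda_k(X)\le\Lambda_k+2\eta$.

\smallskip
\emph{The norm of $H$.} Let $\Pi=\Pi_K$ and $B=\Pi H(1-\Pi)$. Then
\begin{gather}
H=(B+B^T)+\Pi H\Pi+(1-\Pi)H(1-\Pi),\label{hdec}\\
BB^T=\Pi D\Pi+\Pi(H^2-D)\Pi-(\Pi H\Pi)^2.\label{bdec}
\end{gather}
For fixed $K$ we have $\|\Pi H\Pi\|\le K/\sqrt n$. So Lemma \ref{l-mom}(a,d) gives $\|B+B^T\|^2\to\max_{i\le K}v(\xi_i)$. By Lemma \ref{l-mom}(c), the last term of (\ref{hdec}) tends to $0$ in norm, in probability, as $n\to\infty$ and then $K\to\infty$. Hence $\|H\|\to b$. \qed

\section{Proof of Theorem \ref{t-msm}}\label{s-msm}

Here $\nu$ is uniform on $(0,1)$, and $\kappa(s)\ge1-e^{-1}>0.63$ for $s\le1$. Both parts follow from the Schur test for $G$.

\medskip\noindent{\bf Proof of part (i).}
The event $\{\xi_K\le1\}$ has positive probability. On it, every entry of $G_K$ exceeds $0.63^2$, so $\Lambda_1\ge0.63\sqrt K$. Thus the support is unbounded.

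Let $\gamma(x,x')=\int_0^\infty\kappa(xy)\kappa(x'y)\,dy$. Since $\kappa$ is integrable and at most one,
\[
\gamma(x,x')\le C/\max(x,x'),\qquad G_{ij}\le\gamma(\xi_i,\xi_j)+C\xi_i^{-1}\mathbf 1\{i=j\}.
\]
Also $\gamma(x,x')=(xx')^{-1/2}r(\log x-\log x')$, where $r(u)=\int g(u+w)g(w)\,dw$. The function $r$ is even, has integral $\lambda_*^2$, and is at most $Ce^{-|u|/2}$. For $0\le\theta<1/2$, it follows that
\[
\int_0^\infty\gamma(x,s)s^{-1/2-\theta}\,ds=m(\theta)x^{-1/2-\theta},\qquad m(\theta)=\int r(u)\cosh(\theta u)\,du ,
\]
and $m(\theta)>\lambda_*^2$ when $\theta>0$.

Take $h(x)=x^{-1/2}-x^{-5/8}$. It is positive and decreasing on $[6,\infty)$, and $h(s)+s^{-3/4}\ge0$ for all $s>0$. For $x_0\ge6$ we therefore have
\begin{align*}
\int_{x_0}^\infty\gamma(x,s)h(s)(1+s^{-1/4})\,ds+\frac{Ch(x)}x
&\le\int_0^\infty\gamma(x,s)\big(h(s)+s^{-3/4}\big)\,ds+Cx^{-3/2}\\
&=\lambda_*^2x^{-1/2}-m(\tfrac18)x^{-5/8}+m(\tfrac14)x^{-3/4}+Cx^{-3/2}.
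\end{align*}
Fix a deterministic $x_0$ so large that this is at most $\lambda_*^2h(x)$ for all $x\ge x_0$.

Call a subset of $[x_0,\infty)$ \emph{thin} if, for each $x$, it has at most $\int_{x_0}^x(1+s^{-1/4})\,ds$ points in $[x_0,x]$. The function $s\mapsto\gamma(x,s)h(s)$ is non-increasing, so its sum over a thin set is at most the integral on the left above. By the Schur test, every finite principal submatrix of $G$ indexed by a thin set of points has norm at most $\lambda_*^2$.

Almost surely $\#\{i:\xi_i\le x\}=x+o(x^{3/4})$. Hence $\{\xi_i:\xi_i>x_1\}$ is thin for all large $x_1$. By interlacing, at most $\#\{i:\xi_i\le x_1\}$ of the $\Lambda_k$ then exceed $\lambda_*$.

Finally, choose a deterministic $x_1$ for which this set is thin with positive probability. That event is independent of $\{\xi_1>x_1\}$, and $\Lambda_1=\lambda_*$ when both occur. \qed

\medskip\noindent{\bf Proof of part (ii).}
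Now $\xi_i=i$. Since $\int_0^1\kappa(sy)s^{-1/2}ds\ge2\kappa(y)$, comparison with an integral gives
\[
\sum_{j\ge1}\kappa(jy)j^{-1/2}\le\lambda_*y^{-1/2}-\kappa(y).
\]
Put $m_i=\int_0^1\kappa(iy)\,dy\ge0.63/i$. Using $\int_0^1\kappa(iy)^2dy\ge m_i^2$, we find
\begin{align*}
\sum_jG_{ij}j^{-1/2}&\le\int_0^1\kappa(iy)\Big[\lambda_*y^{-1/2}-\kappa(y)+i^{-1/2}(1-\kappa(iy))\Big]dy\\
&\le\lambda_*^2i^{-1/2}-m_i\big[0.63-i^{-1/2}(1-m_i)\big].
\end{align*}
The quantity $i^{-1/2}(1-m_i)$ is at most $0.37$ for $i=1$, at most $0.49$ for $i=2$, and at most $0.58$ for $i\ge3$. So $\|G_K\|\le\lambda_*^2$ for all $K$. \qed

\section{Proof of Theorem \ref{t-spiral}}\label{s-spiral}

\noindent{\bf Proof of part (i).}
Deleting the nodes $i\le M^2$ changes $\cN_\pm(X,t)$ by at most $M^2$. Among the remaining entries, those with an index above $n/M$ have expected sum of squares at most $CM^{1-1/\alpha}$, by (\ref{edges}). What is left is a principal submatrix of $X_{I_M}$. So for $0<\eta<t$ and large $M$, with probability at least $1-\eta$ for large $n$,
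\[
\cN_\pm(X_{I_M},t)\le\cN_\pm(X,t)\le M^2+\cN_\pm(X_{I_M},t-\eta).
\]
By Lemma \ref{l-mid}, $\cN_\pm(X,t)$ is tight for $t>\lambda_*$, and
\[
\cN_\pm(X,t)/\ell\to\varphi^{-1}(t)/(2\pi),\qquad0<t<\lambda_* .
\]
Inverting these relations proves the claim along every subsequence on which $k/\ell$ converges in $[0,\infty]$. When the limit is $\infty$, we also use $\lambda_{-k}\le\lambda_k$. This proves (i). \qed

\medskip
For part (ii), call a matrix or kernel \emph{totally non-negative} if all its minors are non-negative. We use the following form of the Gantmacher--Krein theorem.
\begin{quote}
If reversing the order of the rows of a symmetric $n\times n$ matrix $S$ gives a totally non-negative matrix, then $s_1(S)\ge s_2(S)\ge\dots\ge s_n(S)\ge0$.
\end{quote}
Indeed, the minors of $S$ of order $m$ have sign $(-1)^{m(m-1)/2}$. If none vanishes, the eigenvalues have distinct moduli and the $m$th has sign $(-1)^{m-1}$. The general case follows because matrices with all minors positive are dense among the totally non-negative ones. See \cite[Sections 2 and 6]{Ando} for both facts.

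The kernel $f(s/t)$ is totally non-negative for our three functions. For $s/(s+t)$ and $\min(s,t)/t$ this is the classical property of the Cauchy and Green kernels. For the first function, write
\[
1-e^{-s/t}=\int_0^\infty\mathbf 1\{r\le s\}\,t^{-1}e^{-r/t}\,dr,
\]
which is a composition of two totally non-negative kernels. Taking $s=\eps_nW_i$ and $t=1/W_j$, we obtain
\begin{equation}\label{alt}
s_m(YPY)\ge s_{m+1}(YPY)\qquad\text{for every positive diagonal matrix $Y$.}
\end{equation}
We show that, above the level $b$, adding $H$ to $P$ has nearly the same effect as such a diagonal scaling.

\medskip\noindent{\bf Proof of part (ii).}
By Theorem \ref{t-ext} and Lemma \ref{l-mom}(a,b), we may assume that $\|H\|$ and $\|D\|^{1/2}$ are at most $b+\eta/4$, and that $\|P+H\|\le C_0$. For $\lambda\in[b+\eta/2,C_0]$, put
\[
R_\pm=(\lambda\mp H)^{-1},\qquad Z=(\lambda^2-D)^{-1},\qquad R_0=\lambda Z.
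\]
The spectra of $R_\pm$ and $R_0$ lie in a fixed compact subset of $(0,\infty)$. Multiplying on the left by $\lambda\mp H$ verifies the identity
\begin{equation}\label{res}
R_\pm-R_0=\pm HZ+R_\pm(H^2-D)Z .
\end{equation}

Apply Lemma \ref{l-mom}(b) with $\delta=n^{-1/4}$. Write $P'=ULU^T$, where $U$ has $r\le C\ell n^{1/4}$ orthonormal columns and $\|L\|\le C$. Expand $Z=\sum_{j\ge0}\lambda^{-2j-2}D^j$ in (\ref{res}). For all $\lambda$ in our range,
\[
\|U^T(R_\pm-R_0)U\|\le C\sum_{j\ge0}(b+\eta/2)^{-2j}\Big(\|U^THD^jU\|_\HS+\|(H^2-D)D^jU\|_\HS\Big).
\]
The right side does not depend on $\lambda$. By Lemma \ref{l-mom}(d), its expectation is
\[
O\big(r/\sqrt n+\sqrt{r\ell/n}\big)=O(\ell n^{-1/4}).
\]

For positive definite $R$, the non-zero eigenvalues of $R^{1/2}P'R^{1/2}$ are those of $S^{1/2}LS^{1/2}$, where $S=U^TRU$. The square root is Lipschitz in operator norm on matrices bounded below by a positive constant. By Weyl's inequality, with probability tending to one,
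\begin{equation}\label{close}
\Big|s_m\big(R_\pm^{1/2}PR_\pm^{1/2}\big)_+-s_m\big(R_0^{1/2}PR_0^{1/2}\big)_+\Big|\le n^{-1/5}
\end{equation}
for all $m$, both signs, and all $\lambda$ in our range. Here $x_+=\max(x,0)$.

Let $\Theta_m$ be $s_m(R_+^{1/2}PR_+^{1/2})$ for odd $m$, and $s_m(R_-^{1/2}PR_-^{1/2})$ for even $m$. Suppose that $s_{m+1}(P+H)>\lambda$. By Sylvester's law of inertia, $\Theta_{m+1}>1$. Since $R_0$ is diagonal, (\ref{alt}) and (\ref{close}) give $\Theta_m>1-2n^{-1/5}$. Thus, with the sign belonging to $m$,
\[
\pm\langle h,Ph\rangle\ge(1-2n^{-1/5})\langle h,(\lambda\mp H)h\rangle
\]
on a subspace of dimension $\lceil m/2\rceil$. Therefore $s_m(P+H)\ge\lambda-Cn^{-1/5}$.

Let $\lambda$ increase to $s_{m+1}(P+H)$, and recall that $\|X-P-H\|\le n^{-1/2}$. We obtain $s_m(A)\ge s_{m+1}(A)-Cn^{3/10}$ for all $m$ in the statement. \qed

\section{Proof of Theorem \ref{t-bulk}}\label{s-bulk}

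Call a symmetric random matrix \emph{$(k,t)$-negligible} if, for each $\eta>0$, with probability tending to one it has at most $\eta k$ eigenvalues of modulus above $\eta t$. This holds if $\expec\tr|S|^r=o(kt^r)$ for some $r>0$. Suppose that $\lambda_{\lfloor uk\rfloor}/t$ converges, for $u$ near $1$, to a continuous function of $u$. By Weyl's inequalities, adding a negligible matrix does not change that limit.

\medskip\noindent{\bf Proof of part (i).}
Let $t=k^{-1/2}$. As $k\gg\ell^2$, we can apply Lemma \ref{l-mom}(b) with $\ell/k\ll\delta\ll t$. So $X-H$ is $(k,t)$-negligible.

Choose $K$ with $k\ll K\ll\sqrt n$, and use (\ref{hdec}). Its last two terms are $(k,t)$-negligible, since
\[
\|\Pi H\Pi\|_\HS^2\le K^2/n=o(kt^2),\qquad\expec\tr H_{\{i>K\}}^4\le C/K+C\ell/n=o(kt^4).
\]
The non-zero eigenvalues of $B+B^T$ are $\pm\lambda_j(BB^T)^{1/2}$.

In (\ref{bdec}), the last two terms are $(k,t^2)$-negligible. The first of them has expected squared Hilbert--Schmidt norm $O(K/n)=o(kt^4)$, and the second has trace norm at most $K^2/n=o(kt^2)$. Finally, Lemma \ref{l-mom}(a) gives $iv_i\to c_1$ uniformly for $\sqrt k\le i\le K$. Hence $k\lambda_{\lfloor uk\rfloor}(\Pi D\Pi)\to c_1/u$ for each $u>0$, which proves (i). \qed

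\medskip
For part (ii) we need the limiting spectrum of a sparse graph with a bounded product profile. Let $a$ be positive and continuous on a compact interval $J$. Let $k\to\infty$, $q\to0$ and $kq\to\infty$. Join the integers $i,j\in kJ$ independently with probability $qa(i/k)a(j/k)$. Then the empirical eigenvalue distribution of the adjacency matrix divided by $\sqrt{kq}$ converges weakly in probability to a symmetric law $\mu$. For $y>0$, it satisfies
\begin{equation}\label{qve}
|J|\int\frac y{x^2+y^2}\,\mu(dx)=\int_J\frac{ds}{y+a(s)\theta},\qquad\text{where }\theta>0\text{ solves }\ \theta=\int_J\frac{a(s)\,ds}{y+a(s)\theta}.
\end{equation}
The convergence is proved in \cite{CHHS}, where $\mu$ is identified as a free multiplicative convolution with the semicircle law. Equation (\ref{qve}) is the standard quadratic vector equation \cite{AEK} for the profile $a(s)a(s')$, evaluated at $\mathrm iy$. It implies that
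\[
|J|\int\frac{x^2}{x^2+y^2}\,\mu(dx)=\theta^2.
\]

\noindent{\bf Proof of part (ii).}
Put $q=(n/(\zeta k^2))^{1/\alpha}$, $t=\sqrt{kq}$ and $a(s)=s^{-1/\alpha}$. The assumptions on $k$ say that $q\to0$ and $kq\to\infty$. For $y>0$ define
\[
\Phi(S)=\frac1k\sum_j\frac{\lambda_j(S)^2}{\lambda_j(S)^2+y^2t^2}.
\]

Let $A^\delta$ be obtained from $A$ by keeping only the entries with both indices in $kJ$, where $J=[\delta,\delta^{-2}]$. By (\ref{w2}), $p_{ij}=(1+o(1))qa(i/k)a(j/k)$ uniformly on this block. A coupling removes the factor $1+o(1)$ and changes $o(kt^2)$ entries in expectation. The Hoffman--Wielandt inequality gives
\begin{equation}\label{hw}
\big|\Phi(S)^{1/2}-\Phi(S')^{1/2}\big|\le\frac{\|S-S'\|_\HS}{yt\sqrt k}.
\end{equation}
Therefore $\Phi(A^\delta)\to\theta_\delta^2$, where $\theta_\delta$ is the solution in (\ref{qve}).

The entries of $A$ with an index below $\delta k$ form a matrix of rank at most $2\delta k$. By interlacing, removing them changes $\Phi$ by at most $C\delta$. By (\ref{edges}), the other entries of $A-A^\delta$ have expected sum of squares at most $C\delta^{1/\alpha-1}kt^2$, so (\ref{hw}) applies to them. As $\delta\downarrow0$, $\theta_\delta$ increases to the solution of
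\[
\theta=\int_0^\infty\frac{ds}{ys^{1/\alpha}+\theta}=C_\alpha\theta^{\alpha-1}y^{-\alpha}.
\]
With $\beta=2\alpha/(2-\alpha)$ and $c_3=C_\alpha^{2/(2-\alpha)}/C_{\beta/2}$, we conclude that
\[
\Phi(A)\to C_\alpha^{2/(2-\alpha)}y^{-\beta}=\int_0^\infty\frac{x^2}{x^2+y^2}\,c_3\beta x^{-\beta-1}\,dx\qquad\text{for all }y>0.
\]

Consider the measure $k^{-1}\sum_j\delta_{|\lambda_j(A)|/t}$, weighted by $x^2/(1+x^2)$, on the compact space $[0,\infty]$. Its integral against $(1+x^2)/(y^2+x^2)$ is $\Phi(A)$. These continuous functions determine finite measures, by uniqueness for the Stieltjes transform. Hence the measures converge weakly in probability, and
\[
\big(\cN_+(A,xt)+\cN_-(A,xt)\big)/k\to c_3x^{-\beta},\qquad x>0.
\]

The limit law of $A^\delta/t$ is symmetric. Our bounds on $A-A^\delta$ thus give, for $0<\eta<x$ and with probability tending to one,
\[
\cN_\pm(A,xt)\le\cN_\mp(A,(x-\eta)t)+\eta k.
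\]
So $\cN_\pm(A,xt)/k\to\frac12c_3x^{-\beta}$, and $\lambda_{\pm k}(A)/t\to\pm(c_3/2)^{1/\beta}$. Since $1/\beta=1/\alpha-1/2$, this is the claim. \qed

\medskip\noindent{\bf Proof of part (iii).}
Let $K=n^{1/(2-\alpha)}$. The rank of $A$ is at most $2K+\sum_{i,j>K}A_{ij}$, which has expectation $O(K)$ by (\ref{edges}). Conversely, by (ii), $\prob(\operatorname{rank}A\ge k)\to1$ for every sequence $\sqrt n\ll k\ll K$. Hence $\operatorname{rank}A/K$ is bounded away from $0$ in probability. \qed

\section{Conclusions}\label{s-con}

With infinite mean weights, the giant nodes decide the extreme eigenvalues and make their limit random. The other eigenvalues of order $\sqrt n$ depend on the weights, to first order, only through $\zeta$, and so do the two power laws in the bulk. The following questions are not answered here.
\begin{itemize}
\item[(i)] What are the exact asymptotics in the transitional ranges $\log n\ll k=O(\log^2n)$, $k\asymp\sqrt n$ and $k\asymp n^{1/(2-\alpha)}$? Our theorems give only the bounds that follow from monotonicity in $k$.
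\item[(ii)] The prediction in \cite{CHG} includes a phase, which moves the eigenvalues by $O(\sqrt n/\log n)$, and log-periodic eigenvectors. How do the giant nodes alter these?
\end{itemize}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{l-mom}}

(a) By (\ref{w1}),
\[
v_i\le n^{-1}\sum_j\kappa(c^2ij/n)\le(c^2i)^{-1}\int_0^\infty\kappa(s)\,ds,
\]
and the integral is finite because $\alpha<1$. The limit for fixed $i$ follows from (\ref{w1}) and (\ref{kap}).

Let $1\ll i\ll n$, and consider $iv_i=(i/n)\sum_{j\ne i}p_{ij}(1-p_{ij})$. The indices with $\delta\le ij/n\le1/\delta$ satisfy $1\ll j\ll n$. By (\ref{w2}), their contribution is a Riemann sum converging to $\int_\delta^{1/\delta}\kappa(1-\kappa)$. The other indices contribute $O(\delta+\delta^{1/\alpha-1})$. Hence $iv_i\to c_1$. The bound (\ref{edges}) follows by summing $p_{ij}\le C(n/(ij))^{1/\alpha}$.

\smallskip
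(b) The Schur test gives $\|P\|\le C$, since
\[
\sum_jP_{ij}j^{-1/2}\le n^{-1/2}\int_0^\infty\kappa(c^2is/n)s^{-1/2}\,ds=\lambda_*c^{-1}i^{-1/2}.
\]
To construct $P'$, first set to zero the rows and columns with $x_i>n^4$. This costs $O(n^{-2})$ in norm. Then round each remaining $\log x_i$ up to a multiple of $\delta$. By (\ref{kap}), each entry changes by at most $(2\delta/\alpha)P_{ij}$, so this costs at most $(2\delta/\alpha)\|P\|$ in norm. The result has at most $C\ell/\delta$ distinct rows.

\smallskip
(c) A walk of length four contributes to an expectation only if it uses one edge four times or two edges twice each. In both cases it is closed. Also $\expec H_{ij}^4\le\sigma_{ij}^2/n$. So $\expec H^4$ is diagonal, with
\begin{equation}\label{h4}
(\expec H^4)_{ii}\le v_i^2+\sum_j\sigma_{ij}^2v_j+v_i/n.
\end{equation}
Summing over $i$ gives $\expec\tr H^4\le2\sum_iv_i^2+C\ell/n$. The same computation applies to $H\circ\rho$ with its own row variances. The statement about $H_I$ follows from $v_i\le C/i$.

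\smallskip
(d) For deterministic vectors $u,w$, the bound $\sigma_{ij}^2\le1/(4n)$ gives
\[
\expec\langle u,Hw\rangle^2=\sum_{i<j}\sigma_{ij}^2(u_iw_j+u_jw_i)^2\le n^{-1}\|u\|^2\|w\|^2.
\]
Summing over columns proves the first inequality.

Next, $\expec H^2=D$, so $\expec(H^2-D)^2=\expec H^4-D^2$. By (\ref{h4}) this matrix is diagonal, with entries at most $2n^{-1}\sum_jv_j\le C\ell/n$. This proves the second inequality.

Finally, $\expec\big[(H^2)_{ii'}^2\big]=\sum_j\sigma_{ij}^2\sigma_{i'j}^2$ for $i\ne i'$, and $\operatorname{Var}(H^2)_{ii}\le v_i/n$. Hence
\[
\expec\|\Pi_K(H^2-D)\Pi_K\|_\HS^2\le\sum_j\Big(\sum_{i\le K}\sigma_{ij}^2\Big)^2+\frac{C\ell}n
\le\sum_j\min\Big(\frac Kn,\frac Cj\Big)^2+\frac{C\ell}n\le\frac{C(K+\ell)}n .
\]
\qed

\subsection{Proof of Lemma \ref{l-mid}}

The function $g$ is bounded and decays exponentially in both directions. Its integral is $\lambda_*$, and its Fourier transform has modulus $\varphi$. In particular, $\|T_a\|\le\lambda_*$ by Young's inequality.

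\smallskip
(a) Map the $i$th basis vector to the unit vector
\[
(\iota e_i)(u)=n^{1/4}e^{u/2}\,\mathbf 1\{i\le\sqrt n\,e^u<i+1\}.
\]
These functions have disjoint supports. For $i\in I_M$ the supports cover $[-a,a]$, where $a=\ell/2-\log M$, together with an extra interval of length at most $M/n$.

If $u$ and $w$ lie in the supports belonging to $i$ and $j$, the kernel of $\iota P_{I_M}\iota^*$ equals $e^{(u+w)/2}\kappa(x_ix_j/n)$. By (\ref{w2}), for large $n$,
\[
|\log(x_ix_j/n)-u-w|\le\theta_M,\qquad\text{where }\theta_M\to0\text{ as }M\to\infty.
\]
By (\ref{kap}), the kernel is thus within a factor $e^{\pm\theta_M/\alpha}$ of $g(u+w)$. The extra interval contributes $o(1)$ in Hilbert--Schmidt norm. So
\[
\|\iota P_{I_M}\iota^*-T_a\|\le\lambda_*(e^{\theta_M/\alpha}-1)+o(1).
\]
Since $\expec\|H_{I_M}\|^4\le C/M+o(1)$ by Lemma \ref{l-mom}(c), part (a) follows.

\smallskip
(b) For $m\ge2$, with indices read cyclically,
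\[
\tr T_a^m=\int_{[-a,a]^m}\prod_{j=1}^mg(u_j+u_{j+1})\,du .
\]
For odd $m$, the linear map $(u_j)\mapsto(u_j+u_{j+1})$ has determinant $2$. Hence $0\le\tr T_a^m\le\lambda_*^m/2$.

For even $m$, replace $u_j$ by $-u_j$ for every even $j$. The integrand then depends only on differences. With $\check g(u)=g(-u)$, dominated convergence and Fourier inversion give
\[
\frac{\tr T_a^m}{2a}\to(g*\check g)^{*(m/2)}(0)=\frac1\pi\int_0^\infty\varphi(\omega)^m\,d\omega .
\]

Consider the measure $(2a)^{-1}\sum_\lambda\lambda^2\delta_\lambda$, where $\lambda$ runs through the eigenvalues of $T_a$. It is supported in $[-\lambda_*,\lambda_*]$, and we have shown that its moments converge to those of
\[
\frac1{2\pi}\int_0^\infty\varphi(\omega)^2\big(\delta_{\varphi(\omega)}+\delta_{-\varphi(\omega)}\big)\,d\omega .
\]
So it converges weakly. The limit has no atoms, because $\varphi$ is strictly decreasing. Integrating $\lambda^{-2}\mathbf 1\{\pm\lambda>t\}$ completes the proof. \qed

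\begin{thebibliography}{99}

\bibitem{AEK} O.~Ajanki, L.~Erd\H os and T.~Kr\"uger. Quadratic vector equations on complex upper half-plane. \emph{Mem. Amer. Math. Soc.} {\bf 261} (2019).

\bibitem{Ando} T.~Ando. Totally positive matrices. \emph{Linear Algebra Appl.} {\bf 90} (1987), 165--219.

\bibitem{AAHM} L.~Andreis, L.~Avena, R.~S.~Hazra and E.~Matteini. Inhomogeneous random graphs: how heavy tails reshape connectivity. arXiv:2610.29564.

\bibitem{AGHL} L.~Avena, D.~Garlaschelli, R.~S.~Hazra and M.~Lalli. Inhomogeneous random graphs with infinite-mean fitness variables. arXiv:2212.08462.

\bibitem{BBK} F.~Benaych-Georges, C.~Bordenave and A.~Knowles. Largest eigenvalues of sparse inhomogeneous Erd\H os--R\'enyi graphs. arXiv:1704.02953.

\bibitem{BK} T.~Buc-d'Alch\'e and A.~Knowles. Semilocalization for inhomogeneous random graphs. arXiv:2604.11682.

\bibitem{CHG} A.~Catanzaro, R.~S.~Hazra and D.~Garlaschelli. Spectra of random graphs with discrete scale invariance. arXiv:2509.12407.

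\bibitem{CCH} A.~Chakrabarty, S.~Chakraborty and R.~S.~Hazra. Eigenvalues outside the bulk of inhomogeneous Erd\H os--R\'enyi random graphs. arXiv:1911.08244.

\bibitem{CHHS} A.~Chakrabarty, R.~S.~Hazra, F.~den Hollander and M.~Sfragara. Spectra of adjacency and Laplacian matrices of inhomogeneous Erd\H os--R\'enyi random graphs. arXiv:1807.10112.

\bibitem{CLV} F.~Chung, L.~Lu and V.~Vu. Spectra of random graphs with given expected degrees. \emph{Proc. Natl. Acad. Sci. USA} {\bf 100} (2003), 6313--6318.

\bibitem{GLG} E.~Garuccio, M.~Lalli and D.~Garlaschelli. Multiscale network renormalization: scale-invariance without geometry. \emph{Phys. Rev. Research} {\bf 5} (2023), 043101.

\bibitem{HHZ} R.~van der Hofstad, G.~Hooghiemstra and D.~Znamenski. Distances in random graphs with infinite mean degrees. Preprint, arXiv (2004).

\bibitem{Kac} M.~Kac. Toeplitz matrices, translation kernels and a related problem in probability theory. \emph{Duke Math. J.} {\bf 21} (1954), 501--509.

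\bibitem{MP} M.~Mihail and C.~Papadimitriou. On the eigenvalue power law. In \emph{RANDOM 2002}, Lecture Notes in Comput. Sci. {\bf 2483}, 254--262.

\end{thebibliography}

\end{document}
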